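\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\arraystretch}{1.25}

\title{A short proof of the classification of generic parallels\\
to tangent developable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel to the tangent developable surface of a frontal curve without
inflection points is the tangent developable surface of another frontal curve.
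Ishikawa listed the types of the latter curve which occur generically, and the
singularities of the parallels in Euclidean spaces of dimensions $3$ and $4$.
We give a short proof of this classification which quotes no normal form
theorem. All the singularities in the list come from one lemma on the family of
osculating hyperplanes, valid in every dimension. The proof also gives an
explicit condition for the unfurled swallowtail, and shows that all folded
pleats are diffeomorphic.
\end{abstract}

\section{Introduction}

The tangent lines to a space curve sweep out a developable surface, its
\emph{tangent surface}, which is singular along the curve. Moving each point of
the surface a fixed distance along the normal produces a \emph{parallel}. If the
curve has no inflection points, the parallel is the tangent surface of a new
curve, called its \emph{directrix}. The directrix may acquire singular points as
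the distance varies, so the natural setting is that of \emph{frontal} curves,
which may be singular but carry a smooth field of tangent lines.

Ishikawa \cite{I23} studied this construction in $\R^{1+p}$, $p\ge2$. His main
result is that the directrices of a generic one-parameter family of parallels
have five local types. In $\R^3$ they give the cuspidal edge, the folded
umbrella, the swallowtail, the folded pleat and the cuspidal swallowtail. In
$\R^4$ they give the cuspidal edge and the open, unfurled and cuspidal
swallowtails.

In \cite{I23} the passage from types to singularities is made case by case. It
rests on the determinacy theorems of \cite{I93,I95}, on the study of folded
pleats in \cite{IMT}, on the normal forms in higher codimension of \cite{I12},
and on a further analysis of openings of the swallowtail. Several of the cases
go back to Cleave, Shcherbak and Mond \cite{Cleave,Shcherbak,Mond}, and several
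can also be treated one at a time by recognition criteria \cite{I18,TO}.

Here we treat all the cases together. The five types are distinguished by the
vanishing orders $k$ and $m$ of two functions of one variable, as in \cite{TO}
for $p=2$. The tangent surface is read off from the equation $\Phi(t,x)=0$ of
the osculating hyperplanes. Given two curves with the same $k$ and $m$, we join
their equations by a segment and show that the segment is a trivial deformation.
At most one power of $t$ obstructs this, and the multiples of an Euler
expression $n\Phi-t\Phi_t$ remove the obstruction (Lemma \ref{key}); the folded
pleat needs one more relation. The only results quoted are the theorems of Sard
and Thom, the division theorem for smooth functions and Nakayama's lemma, all of
which are in \cite{GG}.

The use of $\Phi$ as a generating family is due to Arnold and Shcherbak
\cite{Shcherbak} and to Ishikawa \cite{I93}, who proved that it is determined by
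the type for four of our five types. The homotopy method is that of Thom and
Mather, and the computation in Lemma \ref{key} is close to Arnold's use of the
linear parts of vector fields tangent to a discriminant \cite{Arnold}. What we
add is that one short computation covers the fifth type
$(2,3,\dots,1+p,3+p)$ together with the other four. The theory of openings and
the separate classification of folded pleats are then not needed. For the fifth
type in $\R^4$, the unfurled swallowtail is obtained in \cite[Theorem 6.1]{I23}
under a condition on a function which arises during the reduction. We replace
that condition by an explicit inequality, and prove that generic parallels
satisfy it.

In \S\ref{s-parallels} we recall parallels and their directrices, and in
\S\ref{s-classification} we state the classification. The generic types are
found in \S\ref{s-generic}. In \S\ref{s-hyperplanes} we normalize the equation
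of the osculating hyperplanes, and in \S\ref{s-normal} we prove the main lemma
and derive the normal forms.

Everything is $C^\infty$. Two map-germs are called \emph{diffeomorphic} if they
are right-left equivalent.

\section{Parallels to tangent surfaces}\label{s-parallels}

Let $I$ be an interval and $p\ge2$. A \emph{frontal curve} is a map
$f:I\to\R^{1+p}$ with $f'=a\tau$ for some $(a,\tau):I\to\R\times S^p$. Its
tangent surface is
$$\Tan(f)(t,s)=f(t)+s\tau(t).$$
An \emph{inflection point} is a zero of $\tau'$. Suppose that there are none.
Then $\Tan(f)$ is singular exactly on $\{s=0\}$, and its tangent plane along a
ruling is spanned by $\tau$ and $\tau'$.

A field $\nu$ normal to these planes is \emph{normally parallel} if its
derivatives lie in them. Such a field does not depend on $s$, and
differentiation of $\nu\cdot\tau=\nu\cdot\tau'=0$ gives
\begin{equation}\label{ode}
\nu'=-h\tau',\qquad h=\frac{\nu\cdot\tau''}{|\tau'|^2}.
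\end{equation}
Conversely, a solution of this linear equation which is normal at one point is
normal everywhere. So the normally parallel fields form a vector space $\cN$ of
dimension $p-1$, which evaluation at any $t$ identifies with
$\{\tau(t),\tau'(t)\}^\perp$. The \emph{parallels} to $\Tan(f)$ along
$\nu\in\cN$ are the maps $\Tan(f)+r\nu$, $r\in\R$.

\begin{Prop}[{\cite[Theorem 2.2]{I23}}]\label{directrix}
Put $g=f+r(\nu+h\tau)$, $c=h'$ and $b=a+rc$. Then
$$g'=b\tau,\qquad f+s\tau+r\nu=g+(s-rh)\tau.$$
\end{Prop}

\begin{proof}
By \eqref{ode}, $(\nu+h\tau)'=h'\tau$. The second formula is the definition
of $g$.
\end{proof}

The curve $g$ is the directrix. From now on we measure $s$ from the directrix,
that is, we write $s$ for $s-rh(t)$. The parallel then becomes $\Tan(g)$, with
singular locus $\{s=0\}$.

Now let $g$ be any curve with $g'=b\tau$, where $\tau$ is nowhere zero but need
not be a unit vector. Define a vector $\xi(t)$ and a function $w(t)$ by
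$$\xi\cdot v=\det(\tau,\tau',\dots,\tau^{(p-1)},v)\quad(v\in\R^{1+p}),
\qquad w=\xi\cdot\tau^{(p)}.$$
Then $w'=\xi\cdot\tau^{(p+1)}$. At a point $t_0$ we put
$$k=\ord_{t_0}w,\qquad m=\ord_{t_0}b.$$
If $k\le1$, then $\xi(t_0)\ne0$, and in particular $\tau'(t_0)\neq0$. The curve
$g$ has \emph{type} $(a_1,\dots,a_{1+p})$ at $t_0$, where $a_1<\dots<a_{1+p}$,
if these are the orders of the components of $g-g(t_0)$ in some basis.

\begin{Lem}\label{type}
If $k\le1$ and $m<\infty$, then $g$ has type $(m+1,\dots,m+p,\ m+p+k+1)$.
\end{Lem}

\begin{proof}
The vectors $\tau,\dots,\tau^{(p-1)},\tau^{(p+k)}$ at $t_0$ form a basis in
which the components of $\tau$ have orders $0,\dots,p-1,p+k$. Multiply by $b$
and integrate.
\end{proof}

Where $\xi\ne0$, put $\omega=w/|\xi|^{(p+2)/p}$. When $k=m=1$ we shall use the
condition
\begin{equation}\tag{U}\label{U}
(b/\omega)'(t_0)\ne0,\qquad\text{equivalently}\qquad
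b''\omega'\ne b'\omega''\ \text{ at }t_0.
\end{equation}
Multiplying $\tau$ by a positive function $\rho$ multiplies $b,\xi,w$ by
$\rho^{-1},\rho^p,\rho^{p+1}$, and so does not change $b/\omega$.

\section{Classification of the singularities}\label{s-classification}

The next three theorems contain Theorems 3.5, 3.6 and 3.8 of \cite{I23}. We
give $C^\infty(I,\R\times S^p)$ the Whitney $C^\infty$ topology.

\begin{Th}\label{types}
Let $p\ge2$. There is an open dense set $\cG\subset C^\infty(I,\R\times S^p)$
with the following property. If $f'=a\tau$ with $(a,\tau)\in\cG$, then $f$ has
no inflection points, and for every $\nu\in\cN$ outside a meagre cone of measure
zero, the directrix of $\Tan(f)+r\nu$ has one of the following types at every
$(t,r)\in I\times\R$:
$$
\begin{array}{|c|c|c|}\hline
(k,m)&\text{\rm type}&\text{\rm codimension in }I\times\R\\ \hline
(0,0)&(1,2,\dots,p,1+p)&0\\
(1,0)&(1,2,\dots,p,2+p)&1\\
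(0,1)&(2,3,\dots,1+p,2+p)&1\\
(1,1)&(2,3,\dots,1+p,3+p)&2\\
(0,2)&(3,4,\dots,2+p,3+p)&2\\ \hline
\end{array}
$$
Moreover \eqref{U} holds wherever $k=m=1$. The excluded cone is closed if $I$ is
compact, and it is $\{0\}$ if $p=2$.
\end{Th}

We call such $f$ and $\nu$ \emph{generic}. In the next two tables the
codimension is taken in the $(t,s,r)$-space, and the normal forms are germs at
the origin of the $(t,u)$-plane.

\begin{Th}\label{R3}
Let $f$ be a generic frontal curve in $\R^3$ and $\nu$ a unit normal to
$\Tan(f)$. Each parallel is singular exactly on $\{s=0\}$, and its germ at
$(t,0)$ is given, up to diffeomorphism, by the type of the directrix:
{\small
$$
\begin{array}{|c|l|l|c|}\hline
\text{\rm type}&\text{\rm singularity}&\text{\rm normal form}&
\text{\rm codim.}\\ \hline
(1,2,3)&\text{\rm cuspidal edge}&(u,\ t^2,\ t^3)&1\\
(1,2,4)&\text{\rm folded umbrella}&(u,\ t^2+ut,\ \frac12t^4+\frac13ut^3)&2\\
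(2,3,4)&\text{\rm swallowtail}&(u,\ t^3+ut,\ \frac34t^4+\frac12ut^2)&2\\
(2,3,5)&\text{\rm folded pleat}&(u,\ t^3+ut,\ \frac35t^5+\frac13ut^3)&3\\
(3,4,5)&\text{\rm cuspidal swallowtail}&
(u,\ t^4+ut,\ \frac45t^5+\frac12ut^2)&3\\ \hline
\end{array}
$$}
\end{Th}

\begin{Th}\label{R4}
For a generic frontal curve $f$ in $\R^4$ and a generic $\nu\in\cN$, the same
holds with the following table:
{\small
$$
\begin{array}{|c|l|l|c|}\hline
\text{\rm type}&\text{\rm singularity}&\text{\rm normal form}&
\text{\rm codim.}\\ \hline
(1,2,3,4)&\text{\rm cuspidal edge}&(u,\ t^2,\ t^3,\ 0)&1\\
(1,2,3,5)&\text{\rm cuspidal edge}&(u,\ t^2,\ t^3,\ 0)&2\\
(2,3,4,5)&\text{\rm open swallowtail}&
(u,\ t^3+ut,\ \frac34t^4+\frac12ut^2,\ \frac35t^5+\frac13ut^3)&2\\
(2,3,4,6)&\text{\rm unfurled swallowtail}&
(u,\ t^3+ut,\ \frac34t^4+\frac12ut^2,\ \frac37t^7+\frac15ut^5)&3\\
(3,4,5,6)&\text{\rm cuspidal swallowtail}&
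(u,\ t^4+ut,\ \frac45t^5+\frac12ut^2,\ \frac23t^6+\frac13ut^3)&3\\ \hline
\end{array}
$$}
\end{Th}

Both tables are deduced from one local statement.

\begin{Th}\label{determinacy}
Let $g$ be a curve in $\R^{1+p}$, $p\ge2$, with $g'=b\tau$, and suppose that
$k\le1$ and $k+m\le2$ at $t_0$. If $p\ge3$ and $k=m=1$, assume \eqref{U}. Then
the diffeomorphism class of the germ of $\Tan(g)$ at $(t_0,0)$ depends only on
$p$, $k$ and $m$.
\end{Th}

For the type $(2,3,5)$ this gives a single class, whereas \cite{IMT,I23} speak
of two; see Remark \ref{pleats}.

\section{Directrices of generic parallels}\label{s-generic}

For $\nu\in\cN$ and the corresponding function $c$, put
$$\Delta=ac'-a'c,\qquad \Theta=\Delta'\omega'-\Delta\omega''.$$
Note that $\Delta'=ac''-a''c$. Assuming $(w,w')\ne(0,0)$ at $t$, we say that
$\nu$ is \emph{good at $t$} if
$$(\Delta,\Delta')\ne(0,0)\quad\text{and}\quad(w,\Delta\Theta)\ne(0,0)
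\quad\text{at }t.$$
By \eqref{ode}, the values of $c,c',\Delta,\Delta',\Theta$ at $t$ are linear
forms in $\nu(t)$ which depend smoothly on the $(p+3)$-jet of $(a,\tau)$ at $t$.
Hence the jets for which $(w,w')\ne(0,0)$ and some $\nu$ is good form an open
set $\Omega$. Let $\cG$ consist of the maps $(a,\tau)$ whose $(p+3)$-jets all
lie in $\Omega$. It is open in the Whitney topology, and its members have no
inflection points.

\begin{proof}[Proof of Theorem \ref{types}]
\emph{The set $\cG$ is dense.} By Thom's transversality theorem it is enough to
cover the complement of $\Omega$ by countably many submanifolds of codimension
at least $2$. The constraint $|\tau|=1$ prescribes only the component of each
$\tau^{(j)}$ along $\tau$. There are three cases, and in the last two we assume
$(w,w')\ne(0,0)$.

(i) $w=w'=0$. Either $\tau,\dots,\tau^{(p-1)}$ are dependent, or they span a
hyperplane which contains $\tau^{(p)}$ and $\tau^{(p+1)}$. Both conditions have
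codimension $2$.

(ii) $c=0$ for every $\nu$. Up to terms in lower derivatives of $\tau$, we have
$c=\nu\cdot\tau'''/|\tau'|^2$ and $c'=\nu\cdot\tau^{(4)}/|\tau'|^2$. So this
case has codimension $p-1$, which suffices if $p\ge3$. If $p=2$, then, since
$\Delta=ac'$, a jet outside $\Omega$ also satisfies one of the equations $a=0$,
$c'=0$, $w=0$. Each of them is independent of $c=0$.

(iii) $c\ne0$ for some $\nu$. Choose such a $\nu(t)$ locally as a smooth
function of the jet. Then $\Delta,\Delta'$ can replace $a',a''$ as coordinates
on the jet space. A jet outside $\Omega$ satisfies $\Delta=\Delta'=0$, or
$w=\Delta=0$, or $w=\Theta=0$. Each pair has codimension $2$, the last one
because $\omega'\ne0$ where $w=0$.

\smallskip
\emph{For $(a,\tau)\in\cG$, almost every $\nu$ is good at every $t$.} Let $D$
consist of the endpoints of $I$, the zeros of $w$, and the points where $\Delta$
vanishes for all $\nu$. At a point of the last kind the zero of $\Delta$ is
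simple for some $\nu$, so $D$ is closed and discrete. For each $t\in D$, the
fields which are not good at $t$ lie in at most two hyperplanes of $\cN$. On
$(I\setminus D)\times\cN$ the function $\Delta$ is a submersion, and the pairs
$(t,\nu)$ which are not good are the critical points of the projection
$\{\Delta=0\}\to\cN$. By Sard's theorem, the fields which fail to be good
somewhere form a set of measure zero. This set is a cone, so it is $\{0\}$ if
$p=2$. The fields which fail on a given compact subinterval form a closed set,
so the cone is meagre, and closed if $I$ is compact.

\smallskip
\emph{A field which is good at every $t$ gives the table.} We have $k\le1$
everywhere. Suppose that $b=a+rc$ vanishes at $t$. Then $c(t)\neq0$, since
otherwise $a=c=0$ and $\Delta=\Delta'=0$ at $t$. Thus $r=-a/c$, and at this
point
$$cb'=-\Delta,\qquad cb''=-\Delta',\qquad c(b''\omega'-b'\omega'')=-\Theta.$$
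Hence $m\le2$; and if $k=1$, then $m=1$ and \eqref{U} holds. Lemma \ref{type}
gives the types. In the $(t,r)$-plane, $\{k=1\}$ is a discrete family of lines
$t=\text{const}$, and $\{m\ge1\}$ is the graph of $-a/c$ over $\{c\ne0\}$. The
points with $k+m=2$ are the points of this graph over the discrete set
$\{w\Delta=0\}$. This gives the codimensions.
\end{proof}

\section{The osculating hyperplanes of a directrix}\label{s-hyperplanes}

Let $g$ be as in Theorem \ref{determinacy}, with $t_0=0$ and $g(0)=0$. Put
$$\Phi(t,x)=\xi(t)\cdot(x-g(t)),\qquad
S=\{(t,\ g(t)+s\tau(t))\}\subset\R\times\R^{1+p}.$$
Then $S$ is a smooth surface with coordinates $(t,s)$, and $\Tan(g)$ is its
projection to $\R^{1+p}$.

\begin{Lem}\label{roots}
If $w(t)\ne0$, then $(t,x)\in S$ if and only if $t$ is a zero of
$\Phi(\,\cdot\,,x)$ of multiplicity at least $p$.
\end{Lem}

\begin{proof}
By induction on $i$, the product $\xi^{(i)}\cdot\tau^{(j)}$ is $0$ for $i+j<p$
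and $(-1)^iw$ for $i+j=p$. Hence $\xi,\dots,\xi^{(p-1)}$ form a basis of
$\tau^\perp$, and $\pa_t^i\Phi=\xi^{(i)}\cdot(x-g)$ for $i<p$.
\end{proof}

This description of $S$ is unaffected by multiplying $\Phi$ by a nowhere zero
function of $t$, by changing the coordinate $t$, and by changing $x$ linearly.
Put
$$n=p+k+m+1,\qquad J=\{0\}\cup\{k+1,\dots,k+p\}.$$

\begin{Lem}\label{prepared}
These operations bring $\Phi$ to the form
\begin{equation}\label{form}
\Phi=t^n+\sum_{j\in J}x_j\varphi_j,\qquad \varphi_0=1,\quad
\varphi_j=t^j+O(t^{j+1}),
\end{equation}
where the $\varphi_j$ do not depend on $x$. If $p\ge3$ and $k=m=1$, we can also
arrange that
\begin{equation}\label{extra}
\varphi_{p+1}=t^{p+1}+t^{p+2}+O(t^{p+3}).
\end{equation}
\end{Lem}

\begin{proof}
Rescale $\tau$ so that $|\xi|=1$; then $\omega=w$. For $j\ge1$ the function
$$L_j=\frac{t^j}{j!}\,w-\frac{t^{j+1}}{(j+1)!}\,w'
+\frac{t^{j+2}}{(j+2)!}\,\xi\cdot\tau^{(p+2)}$$
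has order exactly $j+k$ at $0$. The Taylor expansion of
$\xi(t)\cdot\tau(\sigma)$ at $\sigma=t$ is
$$w\,\frac{(\sigma-t)^p}{p!}+w'\,\frac{(\sigma-t)^{p+1}}{(p+1)!}
+\xi\cdot\tau^{(p+2)}\,\frac{(\sigma-t)^{p+2}}{(p+2)!}+\cdots.$$
Differentiating or integrating in $\sigma$, we obtain, for $0\le i<p$ and
$l\ge0$,
\begin{align*}
\xi(t)\cdot\tau^{(i)}(0)&=(-1)^{p-i}L_{p-i}+O(t^{p-i+3}),\\
\int_0^t\frac{\sigma^l}{l!}\,\xi(t)\cdot\tau(\sigma)\,d\sigma
&=(-1)^pL_{p+l+1}+O(t^{p+l+4}).
\end{align*}
Write $x$ in the basis $\xi(0),\tau^{(p-1)}(0),\dots,\tau(0)$. By the first
formula, the coefficients of its coordinates in $\Phi$ have orders
$0,k+1,\dots,k+p$. By the second, since $g=\int_0^tb\tau\,d\sigma$, the function
$\Phi(t,0)=-\xi\cdot g$ has order $n$. Divide $\Phi$ by $\xi(t)\cdot\xi(0)$ and
by a constant, so that $\Phi(t,0)=t^nq(t)$ with $q(0)=1$. Take $tq(t)^{1/n}$ as
the new $t$, and rescale the coordinates of $x$. This gives \eqref{form}.

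Let $k=m=1$. For a germ $\psi=\psi_0t^j(1+\psi_1t+\cdots)$ with $\psi_0\ne0$,
write $[\psi]=\psi_1$. Then \eqref{U} says that $[b]\ne[w]$. Since $w(0)=0$, the
vector $\tau^{(p)}(0)$ is a combination of the lower derivatives, so $\xi'(0)$
is a multiple of $\xi(0)$. As $|\xi|=1$, it is zero. Therefore
$[\xi(t)\cdot\xi(0)]=0$ and $\xi\cdot\tau^{(p+2)}=w''$ at $0$, and
$$L_j=\frac{j\,w'(0)}{(j+1)!}\,t^{j+1}
\Bigl(1+\frac{j+1}{j+2}[w]\,t+\cdots\Bigr).$$
From $\xi\cdot g=(-1)^p\bigl(b'(0)L_{p+2}+b''(0)L_{p+3}\bigr)+O(t^{p+5})$ we get
$[q]=\frac{p+3}{p+4}\bigl([w]+\frac{2}{p+2}[b]\bigr)$. Hence, in the new
coordinate,
$$[\varphi_{p+1}]=[L_p]-\frac{p+1}{p+3}[q]
=\frac{2(p+1)}{(p+2)(p+4)}\bigl([w]-[b]\bigr).$$
Under \eqref{U} this number is not zero, and rescaling $t$, $\Phi$ and the $x_j$
by constants makes it $1$.
\end{proof}

\section{The tangent surfaces and their normal forms}\label{s-normal}

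Take two curves as in Theorem \ref{determinacy} with the same $p,k,m$. Let
$\Phi^0,\Phi^1$ be their functions, normalized by Lemma \ref{prepared}, and let
$S^0,S^1$ be their surfaces. From now on
$$\Phi(t,x,\lambda)=(1-\lambda)\Phi^0(t,x)+\lambda\Phi^1(t,x).$$
This function still satisfies \eqref{form}, and \eqref{extra} where it applies,
with $\varphi_j=\varphi_j(t,\lambda)$.

Fix $\lambda_0\in[0,1]$. Let $\cE$ be the ring of function-germs of
$(t,x,\lambda)$ at $(0,0,\lambda_0)$, let $\cO$ be the subring of germs
independent of $t$, and let $\mm\subset\cO$ be the ideal generated by the $x_j$.
The division theorem \cite[Chapter IV]{GG} states that if $G\in\cE$ and
$G(t,0,\lambda_0)$ has finite order $l$, then
$\cE=G\cE+\cO+t\cO+\dots+t^{l-1}\cO$. Put
$$\cM=\cO+t^{k+1}\cE,\qquad
\cT=t^k\Phi_t\,\cE+\Phi\,\cM+\sum_{j\in J}\varphi_j\,\cO.$$
Thus $\cM=\cE$ if $k=0$, and $\cM$ is the ring of germs with no linear term in
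$t$ if $k=1$. In both cases $\cT$ is an $\cO$-submodule of $\cM$.

In the \emph{pleat case} $p=2$, $k=m=1$, we enlarge $\cT$ by one generator. Here
$$\Psi:=\Phi_t/t=5t^3+\alpha+\beta t+\gamma t^2,\qquad
\alpha=2x_2,\quad\beta\in3x_3+x_2\cO,\quad\gamma\in\mm\cE.$$
The germ $Z=(\alpha-\beta t)\Psi$ satisfies
\begin{equation}\label{Z}
Z\in-15x_3t^4+x_2\cM+\mm^2\cM,\qquad Z\in\Psi^2+\Phi_t\,\cE.
\end{equation}
The first relation follows by multiplying out, and the second from
$\alpha-\beta t\in\Psi+t\cE$. In this case we replace $\cT$ by $\cT+Z\cO$.

\begin{Lem}\label{key}
If $k+m\le1$, then $\cM=\cT$. If $k+m=2$, then $\mm\cM\subset\cT$.
\end{Lem}

\begin{proof}
Division of an element of $\cM$ by $t^k\Phi_t$ leaves a polynomial in $t$ of
bounded degree, with no linear term if $k=1$. So $\cM/\cT$ is a finitely
generated $\cO$-module, and so is $\mm(\cM/\cT)$. Put $d=p+k+1$. By Taylor's
formula, and because $t^k\Phi_t=nt^{d+k+m-1}+\sum x_jt^k\pa_t\varphi_j$, we have
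\begin{equation}\label{two}
\cM=\sum_{j\in J}\varphi_j\cO+t^d\cE,\qquad
t^{d+k+m-1}\cE\subset\cT+\mm\cM.
\end{equation}
If $k+m\le1$, this gives $\cM=\cT+\mm\cM$, and $\cM=\cT$ by Nakayama's lemma.

Let $k+m=2$, and put $\cT'=\cT+\mm^2\cM$. By Nakayama's lemma for
$\mm(\cM/\cT)$, it suffices to show that $x_i\cM\subset\cT'$ for each $i\in J$.
We use induction on $i$. By \eqref{two} we have $\mm\,t^{d+1}\cE\subset\cT'$,
and we only need to show that $x_it^d\in\cT'$. Consider
$$E=n\Phi-t\Phi_t=\sum_{j\in J}x_je_j,\qquad
e_j=n\varphi_j-t\,\pa_t\varphi_j=(n-j)t^j+O(t^{j+1}).$$
Then $e_j\in\cM$ and $E\cM\subset\cT$.

If $i\le p$, then $t^{d-i}\in\cM$, so $t^{d-i}E\in\cT$. In this sum the terms
with $j<i$ lie in $\cT'$ by induction, and those with $j>i$ lie in
$\mm\,t^{d+1}\cE$. Hence $(n-i)x_it^d\in\cT'$, as required.

The only other index is $i=p+1$, which occurs when $k=m=1$; then $n=p+3$ and
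$d=p+2$. If $p\ge3$, then \eqref{extra} gives
$e_i-2\varphi_i=-t^d+O(t^{d+1})$, so the element $E-2x_i\varphi_i$ of $\cT$ is
congruent to $-x_it^d$ modulo $\cT'$. If $p=2$, the element $Z$ is congruent to
$-15x_it^d$ by \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{determinacy}]
Call a diffeomorphism-germ of $(\R\times\R^{1+p},0)$ \emph{fibred} if it covers
a diffeomorphism-germ of $(\R^{1+p},0)$. We must find a fibred diffeomorphism
which takes $S^0$ to $S^1$.

We have $\Phi_\lambda=\sum x_j\pa_\lambda\varphi_j\in\mm\cM$. By Lemma \ref{key}
and \eqref{Z} there is a vector field
$$V=\pa_\lambda+B\,\pa_t+\sum_{j\in J}\eta_j\,\pa_{x_j},\qquad
B\in\cE,\quad\eta_j\in\cO,$$
such that, for some $A,C\in\cE$,
\begin{equation}\label{V}
\begin{cases}
V\Phi=A\Phi\ \text{ and }\ B\in t^k\cE&\text{outside the pleat case},\\
V\Phi=A\Phi+C\Psi^2&\text{in the pleat case}.
\end{cases}
\end{equation}
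We may assume that $V=\pa_\lambda$ along the $\lambda$-axis. Indeed, if
$k+m\le1$, then $\Phi_\lambda\in\mm\cT$, so $B$ and the $\eta_j$ can be chosen
to vanish on $\{x=0\}$. If $k+m=2$, put $x=0$ in \eqref{V}:
$$nt^{n-1}B(t,0,\lambda)+\sum_{j\in J}\eta_j(0,\lambda)\varphi_j=O(t^n).$$
As $m\ge1$, every $j\in J$ is less than $n-1$. Comparison of orders gives
$\eta_j(0,\lambda)=0$ and $B(0,0,\lambda)=0$. So the flow of $V$ gives fibred
diffeomorphisms from the level $\lambda_0$ to all nearby levels. Since $[0,1]$
is compact, finitely many of these and their inverses compose to a fibred
diffeomorphism $H$ from the level $0$ to the level $1$.

Outside the pleat case, \eqref{V} shows that $\Phi^1\circ H$ is $\Phi^0$ times a
unit, and that $H$ preserves $\{t=0\}$ if $k=1$. Being fibred, $H$ then
preserves multiplicities of zeros in $t$. By Lemma \ref{roots}, $H(S^0)=S^1$;
if $k=1$, we apply the lemma on $\{t\ne0\}$ and take closures.

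In the pleat case, the equations $\Phi=\Psi=0$ can be solved for $x_0$ and
$x_2$. They define a manifold $\Sigma$ with coordinates $(t,x_3,\lambda)$, whose
levels $0$ and $1$ are $S^0$ and $S^1$, again by Lemma \ref{roots} and closure.
By \eqref{V}, both $V\Phi$ and $\pa_t(V\Phi)$ vanish on $\Sigma$. Since
$$\pa_t(V\Phi)=V(t\Psi)+B_t\,t\Psi=t\,V\Psi+(B+tB_t)\Psi,$$
the function $t\,V\Psi$ vanishes on $\Sigma$, and hence so does $V\Psi$. Thus
$V$ is tangent to $\Sigma$, and $H(S^0)=S^1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{R3} and \ref{R4}]
Proposition \ref{directrix} and Theorem \ref{types} give the singular locus, the
types and the codimensions, to which the equation $s=0$ adds one. By Theorem
\ref{determinacy} it remains to compute one example of each type. For
$\theta:(\R,0)\to(\R^p,0)$ put
$$F(t,u)=\Bigl(u,\ \int_0^t\bigl((m+2)\sigma^{m+1}+u\bigr)\,
\theta'(\sigma)\,d\sigma\Bigr).$$
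We have $F_u=(1,\theta(t))=:\tau(t)$, and $F_t=0$ on $u=-(m+2)t^{m+1}$. So $F$
is, up to a shift of $u$, the tangent surface of $g(t)=F(t,-(m+2)t^{m+1})$, for
which $b=-(m+1)(m+2)t^m$. A component $t^j$ of $\theta'$ gives the component
$$T_j=\frac{m+2}{m+j+2}\,t^{m+j+2}+\frac1{j+1}\,ut^{j+1}$$
of $F$. The choice $\theta'=(1,t,\dots,t^{p-2},t^{p-1+k})$ has $\ord_0w=k$. It
gives $F=(u,T_0,T_{1+k})$ for $p=2$ and $F=(u,T_0,T_1,T_{2+k})$ for $p=3$. These
are the tabulated forms, apart from the cuspidal edges and the unfurled
swallowtail.

For the cuspidal edges, $m=0$. In the coordinates $u$ and $v=t+u/2$ we have
$\pa_vT_j=2v(v-u/2)^j$, so each $T_j$ is a polynomial in $u,v^2,v^3$. Moreover
$T_0-v^2$ is a polynomial in $u$, and $T_1-\frac23v^3$ is a polynomial in $u$
and $v^2$. A triangular change of the target therefore turns $F$ into
$(u,v^2,v^3)$ or $(u,v^2,v^3,0)$.

For the type $(2,3,4,6)$ the example must satisfy \eqref{U}. Take $m=1$ and
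$\theta'=(1,t,t^3+t^4)$. Then $b=-6t$, $w=6t+12t^2$, and $\xi'(0)=0$ because
$\tau'''(0)=0$. So \eqref{U} holds. Here $F=(u,T_0,T_1,T_3+T_4)$. As in
\cite{I23}, the identity $T_3=\frac12T_0^2-uT_1$ removes $T_3$ by a change of
the target. What is left is the unfurled swallowtail $(u,T_0,T_1,T_4)$.
\end{proof}

\begin{Rem}\label{pleats}
Let $m=1$. The germ called the generic folded pleat in \cite{I23} is
$(u,\,T_0+T_1,\,T_2+T_3)$. It is the map $F$ for $\theta'=(1+t,\,t^2+t^3)$, of
type $(2,3,5)$, so it may equally serve as the normal form in Theorem \ref{R3}.

It is stated in \cite{IMT,I12,I23} that the type $(2,3,5)$ gives two
diffeomorphism classes, and this type is absent from the list of determinative
types in \cite{I95}. Theorem \ref{determinacy} shows that, for right-left
equivalence, there is only one class. The first-order instance of this can be
checked by hand. The field $\zeta=(3t^2+2u)\pa_t-9T_0\,\pa_u$ satisfies
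$$\zeta u=-9T_0,\qquad\zeta T_0=2u^2,\qquad\zeta T_2=2T_0^2+8T_3,$$
so the deformation $(u,T_0,T_2+\lambda T_3)$ is infinitesimally trivial at
$\lambda=0$. Note that $\zeta$ is not tangent to the ruling $\{t=0\}$. The
generator $Z$ is what allows this ruling to move in our proof.
\end{Rem}

\end{document}
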